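\documentclass[11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\chl{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[One-arm domination in Cylindrical Hastings-Levitov$(0)$]{A short proof of the one-arm domination bounds in Cylindrical Hastings-Levitov$(0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Procaccia and Zong proved that in cylindrical Hastings-Levitov$(0)$, with width $N$ and particle size $\lambda$, the one-arm domination time has mean of order $N^2/\lambda^3$ and an exponential tail on that scale. We give a short, self-contained proof of both results. It rests on an exact identity: each particle multiplies the expected sine of the harmonic measure of an arc, suitably normalized, by a fixed constant. The proof also gives the exact decay rate of the tail for every $N\ge\lambda$.
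\end{abstract}

\maketitle

\section{Introduction}

Diffusion Limited Aggregation grows a cluster by adding particles one at a time, each at a site drawn from harmonic measure. Hastings and Levitov \cite{HL} modelled such growth in the plane by composing conformal maps, one for each particle. In the simplest member of their family, Hastings-Levitov$(0)$, the maps are i.i.d. Norris and Turner \cite{NT} showed that for small particles the harmonic measure on the boundary then evolves as a coalescing Brownian flow.

The cylindrical version (CHL) is due to Procaccia and Zhuchenko \cite{PZ}. Its cluster is a forest, and eventually all trees but one stop growing. Chen, Procaccia and Zong \cite{CPZ} showed that the time $\upsilon_{N,\lambda}$ at which this happens has mean of order $N^2/\lambda^3$ and an exponential tail. Their proof uses second moment and exit time estimates for arcs, a Markov chain of marked configurations, and a nested restart procedure. Chen, Li, Procaccia and Zong \cite{CLPZ} later proved a Brownian web invariance principle, from which they obtained the limit law of $\upsilon_{N,\lambda}/N^2$ and the asymptotics $\E[\upsilon_{N,\lambda}]\sim\pi^2N^2/(2\lambda^3)$. The time at which the last tree is born, also studied in \cite{CPZ}, was determined to first order in \cite{FSZ}.

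In this paper we reprove the two theorems of \cite{CPZ} on $\upsilon_{N,\lambda}$, using only calculus, Doob's maximal inequality and Fatou's lemma. We do not treat the limit law.

\subsection{Definitions}
We use the model of \cite{PZ,CPZ}. Let $\mathbb H$ be the upper half-plane. The cylinder is $\mathbb T^N=\mathbb H/2\pi N\mathbb Z$ and its base is $\mathbb T_N=\mathbb R/2\pi N\mathbb Z$. Put $\delta=\tanh\frac{\lambda}{2N}$. The slit map $S:\mathbb T^N\to\mathbb T^N\setminus[0,i\lambda]$ is the conformal bijection given by
\begin{equation}\label{eq:slit}
\tan\frac{S(z)}{2N}=\sqrt{(1-\delta^2)\tan^2\frac{z}{2N}-\delta^2},
\end{equation}
with the root taken in $\mathbb H$. It extends continuously to the base. Set $S_x(z)=x+S(z-x)$.

\begin{definition}[$\operatorname{CHL}_N$]
Let $(t_k,x_k)_{k\ge1}$, with $t_1<t_2<\cdots$, be a Poisson process of intensity $1$ on $\mathbb R_+\times\mathbb T_N$. Put $\chl_0=\mathrm{id}$ and $\chl_n=S_{x_1}\circ\cdots\circ S_{x_n}$. Particle $k$ is the curve $\chl_{k-1}((x_k,x_k+i\lambda])$, and it arrives at time $t_k$. The trees are the connected components of the union of the particles that have arrived.
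\end{definition}

\begin{definition}[One-arm domination time]
Let $T$ be the least $n\ge1$ such that particles $n,n+1,\ldots$ all join the same tree, with $T=\infty$ if there is no such $n$. The one-arm domination time is $\upsilon_{N,\lambda}=t_T$.
\end{definition}

We will see that $T<\infty$ a.s. Thus exactly one tree is infinite, and $\upsilon_{N,\lambda}$ is the time defined in \cite{CPZ}.

\subsection{Main results}
The first result is \cite[Theorem 1.3]{CPZ}, with explicit constants and with $N_0(\lambda)=\lambda$.

\begin{theorem}\label{thm:mean}
For all $\lambda>0$ and $N\ge\lambda$,
\[
\frac{3}{20}\,\frac{N^2}{\lambda^3}\le\E[\upsilon_{N,\lambda}]\le186\,\frac{N^2}{\lambda^3}.
\]
\end{theorem}

The second result sharpens \cite[Theorem 1.4]{CPZ}, since its two bounds have the same exponent. Define
\begin{equation}\label{eq:constants}
\alpha=\arcsin\delta,\qquad
\gamma=\frac4\pi\int_0^\alpha\sin^2y\,dy,\qquad
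\rho=1-\gamma,\qquad
\kappa=2\pi N\gamma .
\end{equation}

\begin{theorem}\label{thm:tail}
For all $\lambda>0$, $N\ge\lambda$ and $t\ge0$,
\[
\tfrac1{20}\,e^{-\kappa t}\le\P(\upsilon_{N,\lambda}>t)\le240\,e^{-\kappa t}.
\]
In particular, $\frac1{20}e^{-t/3}\le\P(\upsilon_{N,\lambda}>\lambda^{-3}N^2t)\le240\,e^{-t/6}$.
\end{theorem}

\subsection{Proof overview}
Fix an arc $I$ of the base. Let $L_n$ be $\pi$ times the harmonic measure, after $n$ particles, of $I$ together with the trees rooted in it. Then $L_n$ is a martingale, and we show that
\[
\E[\sin L_n]=\rho^n\sin L_0 .
\]
Next we bound the conditional probability that $I$ and its complement both receive particles after step $n$. Up to constants, it is at least $\sin L_n$, and at most $\gamma^{-1}$ times the conditional variance of $L_{n+1}$. The first bound, applied to half of the base, gives the lower bounds in both theorems. For the upper bounds we sum the second bound over time. The variances telescope to a quantity of order $|I|$, so we may also sum over an arbitrarily fine partition of the base. Such a partition separates any two trees, and so no individual tree has to be followed.

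The description of growth by arcs comes from \cite{NT,CPZ}. Lemma \ref{lem:step}(1), and the lower bound by a half circle and two consecutive particles, are ideas from \cite{CPZ}. Summing a two-point estimate over a fine partition is a standard device for coalescing flows, going back to Arratia \cite{Ar}. Quadratic variation is used to bound coalescence times in \cite[Lemma 3.1]{Z}, following \cite{CLPZ}. The sine is the familiar principal eigenfunction for the gap between two Brownian motions on a circle. The new ingredient, which we have not seen elsewhere, is that it is an exact eigenfunction for slits of any size. All the facts about the model that we use are proved below.

\subsection{Organization of the paper}
Section \ref{sec:interval} contains two lemmas about a single arc. We deduce Theorem \ref{thm:mean} in Section \ref{sec:mean} and Theorem \ref{thm:tail} in Section \ref{sec:tail}.

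\section{Variation of an interval}\label{sec:interval}

In this section we describe the chain $(L_n)$, prove the sine identity, and estimate the probability that an arc and its complement both keep growing.

\subsection{Conventions and preliminaries}
Assume $N\ge\lambda$ throughout. The substitution $\sin y=\tanh s$ gives
\[
\alpha=\int_0^{\lambda/2N}\frac{ds}{\cosh s},\qquad
\kappa=8N\int_0^{\lambda/2N}\frac{\sinh^2s}{\cosh^3s}\,ds .
\]
For $s\le\frac12$ the last integrand lies between $s^2/2$ and $s^2$. Hence
\begin{equation}\label{eq:kappa}
\alpha\le\frac12,\qquad \gamma\le\frac12,\qquad
\frac{\lambda^3}{6N^2}\le\kappa\le\frac{\lambda^3}{3N^2}.
\end{equation}
The times $t_k$ form a Poisson process of rate $2\pi N$. They are independent of the positions $x_k$, and therefore of $T$.

From now on we divide all lengths by $2N$, so that the base is $\mathbb R/\pi\mathbb Z$ and the $x_k$ are i.i.d.\ uniform on it. Squaring \eqref{eq:slit} and adding $1$ gives $\cos^2z=\cos^2\alpha\,\cos^2S(z)$. On the base, $S$ folds $[-\alpha,\alpha]$ onto the slit and maps $(\alpha,\pi-\alpha)$ increasingly onto $(0,\pi)$. Let $F:(0,\pi)\to(\alpha,\pi-\alpha)$ be the inverse of the latter map, extended by $F(\theta+\pi)=F(\theta)+\pi$. Then
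\begin{equation}\label{eq:F}
\cos F(\theta)=\cos\alpha\,\cos\theta,\qquad\theta\notin\pi\mathbb Z .
\end{equation}

The closure of particle $k$ meets the base and the earlier particles only at the point $\chl_{k-1}(x_k)$. So the particle either joins one existing tree, or starts a new tree at a point of the base, which we call the \emph{root} of that tree and of its particles. Each existing root has finitely many preimages under $\chl_{k-1}$, so a.s.\ distinct trees have distinct roots.

Let $I$ be a half-open arc of the base, of length $|I|\in(0,\pi)$. Let $I_n$ be the set of base points that $\chl_n$ sends into $I$ or into a tree rooted in $I$, and put $L_n=|I_n|$. Thus $I_0=I$, and
\[
\text{particle $n+1$ is rooted in $I$}\iff x_{n+1}\in I_n .
\]
Write $x=x_{n+1}$, so that $\chl_{n+1}=\chl_n\circ S_x$. A point of $[x-\alpha,x+\alpha]$ belongs to $I_{n+1}$ exactly when $x\in I_n$. Any other base point $\theta$ belongs to $I_{n+1}$ exactly when $S_x(\theta)\in I_n$. Hence, if $I_n=[a,b)$, then a.s.
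\[
I_{n+1}=\bigl[x+F(a-x),\,x+F(b-x)\bigr).
\]
By induction every $I_n$ is an arc, and $(L_n)$ is a Markov chain on $(0,\pi)$ with
\begin{equation}\label{eq:chain}
L_{n+1}=F(U+L_n)-F(U),
\end{equation}
where $U=a-x$ is uniform modulo $\pi$ and independent of the past. The complement of $I$ gives the chain $(\pi-L_n)$.

\subsection{One-step identities}

\begin{lemma}\label{lem:step}
For every arc $I$ the following hold.
\begin{enumerate}
\item $(L_n)$ is a martingale with $|L_{n+1}-L_n|\le2\alpha$. If particle $n$ is rooted in $I$, then $L_n\ge2\alpha$.
\item $\E[\sin L_{n+1}\mid L_n]=\rho\sin L_n$. Hence $\E[\sin L_n]=\rho^n\sin|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the past and write $\ell=L_n$. By \eqref{eq:F},
\begin{equation}\label{eq:dF}
F'(\theta)\sin F(\theta)=\cos\alpha\,\sin\theta,\qquad
\sin^2F(\theta)=\sin^2\alpha+\cos^2\alpha\,\sin^2\theta .
\end{equation}

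(1) By \eqref{eq:dF} we have $F'\le1$, so the $\pi$-periodic function $D(\theta)=F(\theta)-\theta$ decreases from $\alpha$ to $-\alpha$ on $(0,\pi)$. Therefore $L_{n+1}-\ell=D(U+\ell)-D(U)$ has mean zero and modulus at most $2\alpha$. If particle $n$ is rooted in $I$, then $I_n$ contains $[x_n-\alpha,x_n+\alpha]$.

(2) By \eqref{eq:chain},
\[
\sin L_{n+1}=\sin F(U+\ell)\cos F(U)-\sin F(U)\cos F(U+\ell).
\]
Both products are $\pi$-periodic in $U$, so replacing $U$ by $U-\ell$ in the first one does not change its mean. Using \eqref{eq:F} and then \eqref{eq:dF}, we get
\begin{align*}
\E[\sin L_{n+1}\mid L_n=\ell]
&=\frac{\cos\alpha}{\pi}\int_0^\pi\sin F(\theta)\,\bigl(\cos(\theta-\ell)-\cos(\theta+\ell)\bigr)\,d\theta\\
&=\frac{2\sin\ell}{\pi}\int_0^\pi\sin F(\theta)\,\cos\alpha\,\sin\theta\,d\theta\\
&=\frac{2\sin\ell}{\pi}\int_\alpha^{\pi-\alpha}\sin^2y\,dy=\rho\sin\ell. \qedhere
\end{align*}
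\end{proof}

\subsection{Probability of further competition}
Let $A_n(I)$ be the event that, among particles $n+1,n+2,\ldots$, at least one is rooted in $I$ and at least one is rooted outside $I$. For $|I|=\ell$ put
\[
u(\ell)=\P(A_0(I)),\qquad v(\ell)=\E[(L_1-\ell)^2].
\]
By rotation invariance these depend only on $\ell$. The event $A_n(I)$ is determined by $I_n$ and $x_{n+1},x_{n+2},\ldots$ in the same way as $A_0(I)$ is determined by $I$ and $x_1,x_2,\ldots$. Hence
\begin{equation}\label{eq:markov}
\P(A_n(I))=\E[u(L_n)].
\end{equation}

\begin{lemma}\label{lem:compete}
For all $\ell\in(0,\pi)$,
\[
\frac{\sin\ell}{20}\le u(\ell)\le\frac{3}{2\gamma}\,v(\ell).
\]
\end{lemma}

\begin{proof}
Passing to the complement of $I$ changes none of the three terms. So we may assume $\ell\le\pi/2$, and then $\sin\ell\le\ell\le2\sin\ell$.

Particle $1$ is rooted in $I$ with probability $\ell/\pi$. Since $L_1\le\ell+2\alpha\le\frac\pi2+1$, particle $2$ is then rooted outside $I$ with conditional probability at least $\frac12-\frac1\pi$. Thus $u(\ell)\ge\frac\ell\pi(\frac12-\frac1\pi)\ge\frac{\sin\ell}{20}$.

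On $A_0(I)$ the nonnegative martingale $(L_n)$ reaches $[2\alpha,\pi)$, by Lemma \ref{lem:step}(1). Doob's maximal inequality gives $2\alpha\,u(\ell)\le\ell\le2\sin\ell$. As also $u(\ell)\le1$,
\begin{equation}\label{eq:doob}
(\sin\ell+2\alpha)\,u(\ell)\le3\sin\ell .
\end{equation}
By Taylor's formula and the bound $|L_1-\ell|\le2\alpha$,
\[
\sin L_1\ge\sin\ell+(L_1-\ell)\cos\ell-\tfrac12(\sin\ell+2\alpha)(L_1-\ell)^2 .
\]
Taking expectations and using both parts of Lemma \ref{lem:step} gives
\begin{equation}\label{eq:taylor}
\gamma\sin\ell\le\tfrac12(\sin\ell+2\alpha)\,v(\ell).
\end{equation}
Together, \eqref{eq:doob} and \eqref{eq:taylor} give $\gamma\,u(\ell)\le\frac32v(\ell)$.
\end{proof}

\section{Expectation of the domination time}\label{sec:mean}

Here we bound $T$ from below using one large arc, and from above using many small ones.

\subsection{Lower bound}
Take $|I|=\pi/2$. On $A_n(I)$ two particles after the $n$-th join different trees, so $T>n$. By \eqref{eq:markov} and Lemmas \ref{lem:compete} and \ref{lem:step}(2),
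\begin{equation}\label{eq:lower}
\P(T>n)\ge\E[u(L_n)]\ge\frac{\E[\sin L_n]}{20}=\frac{\rho^n}{20},\qquad n\ge0 .
\end{equation}

\subsection{Upper bound}
Let $I$ be any arc. Since $(L_k)$ is a martingale,
\[
\E[v(L_k)]=\E[L_k(\pi-L_k)]-\E[L_{k+1}(\pi-L_{k+1})].
\]
Also $\ell(\pi-\ell)\le2\pi\sin\ell$ on $(0,\pi)$. So \eqref{eq:markov} and Lemmas \ref{lem:compete} and \ref{lem:step}(2) give
\begin{equation}\label{eq:arc}
\sum_{k\ge n}\P(A_k(I))
\le\frac{3}{2\gamma}\,\E[L_n(\pi-L_n)]
\le\frac{3\pi}{\gamma}\,\E[\sin L_n]
\le\frac{3\pi}{\gamma}\,\rho^n|I| .
\end{equation}

For $m\ge2$ let $\mathcal I_m$ be a partition of the base into $m$ half-open arcs of length $\pi/m$. If $T>k+1$, then two particles after the $k$-th join different trees, and so have different roots. For all large $m$ these roots lie in different arcs of $\mathcal I_m$. Therefore, a.s.,
\[
\mathbf 1_{\{T>k+1\}}\le\liminf_{m\to\infty}\sum_{I\in\mathcal I_m}\mathbf 1_{A_k(I)} .
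\]
Sum over $k\ge n$, take expectations, and apply Fatou's lemma and \eqref{eq:arc}. The lengths of the arcs add up to $\pi$, and $3\pi^2<30$, so
\begin{equation}\label{eq:upper}
\sum_{k>n}\P(T>k)\le\frac{30}{\gamma}\,\rho^n,\qquad n\ge0 .
\end{equation}
In particular $T<\infty$ a.s.

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We have $\E[T]=\sum_{n\ge0}\P(T>n)$. By \eqref{eq:lower}, and by \eqref{eq:upper} with $n=0$,
\[
\frac1{20\gamma}\le\E[T]\le1+\frac{30}\gamma\le\frac{31}{\gamma}.
\]
Since $T$ is independent of the arrival times, $\E[\upsilon_{N,\lambda}]=\E[T]/(2\pi N)$. This lies between $1/(20\kappa)$ and $31/\kappa$, and \eqref{eq:kappa} completes the proof.
\end{proof}

\section{Tail of the domination time}\label{sec:tail}

The tail bounds follow from the same two estimates, \eqref{eq:lower} and \eqref{eq:upper}.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $j=\lfloor1/(2\gamma)\rfloor$. Since $\gamma\le\frac12$, we have $j\gamma\ge\frac14$ and $\rho^j\ge1-j\gamma\ge\frac12$. For $n\ge j$, monotonicity and \eqref{eq:upper} give
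\[
\P(T>n)\le\frac1j\sum_{k=n-j+1}^{n}\P(T>k)\le\frac{30}{j\gamma}\,\rho^{n-j}\le240\,\rho^n .
\]
For $n<j$ the same bound holds because $\rho^n\ge\frac12$. With \eqref{eq:lower}, this shows that
\[
\tfrac1{20}\,\rho^n\le\P(T>n)\le240\,\rho^n,\qquad n\ge0 .
\]
Let $\Pi_t$ be the number of particles that arrive by time $t$. It is Poisson with mean $2\pi Nt$ and independent of $T$, and $\{\upsilon_{N,\lambda}>t\}=\{T>\Pi_t\}$. Since $\E[\rho^{\Pi_t}]=e^{-2\pi N\gamma t}=e^{-\kappa t}$, conditioning on $\Pi_t$ proves the first assertion. The second follows from \eqref{eq:kappa}.
\end{proof}

\end{document}
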